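\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof for the extremal positive maps\\ of Buckley and \v Sivic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buckley and \v Sivic found three families of positive maps on real symmetric $3\times3$ matrices whose biquadratic forms have 10, 9 and 8 real zeros. We give a short proof of their three theorems, for all values of the parameters. Positivity follows from the arithmetic--geometric mean, Cauchy--Schwarz and triangle inequalities, and the cases of equality give the exact zero sets. Complete positivity is excluded by comparing two coefficients. Extremality comes from one observation about quadratic forms in five variables. The proof uses no ternary sextics, no computer algebra and no quoted theorems.

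\medskip
{\bf Math. subj. class.:} 13J30, 15A86, 15B48, 52A40
\end{abstract}

\section{Introduction}

\textbf{Notation}\hspace{3mm}
Let $\Sym_3$ be the space of real symmetric matrices $Z=[z_{ij}]_{i,j=0}^2$; entries below the diagonal are left blank. A linear map $\Phi\colon\Sym_3\to\Sym_3$ is determined by its biquadratic form
$$F(x,y)=y^T\Phi(xx^T)\,y,\qquad x=(x_0,x_1,x_2),\quad y=(y_0,y_1,y_2),$$
and every biquadratic form arises in this way. The map is \textit{positive} if it preserves positive semidefiniteness, that is, if $F\ge0$. It is \textit{completely positive} if $\Phi(Z)=\sum_iB_iZB_i^T$, that is, if $F$ is a sum of squares (SOS) of bilinear forms. A positive map is \textit{extremal} if every biquadratic form $G$ with $0\le G\le F$ is a multiple of $F$.

Zeros $(x;y)$ are counted in $\PP^2(\RR)\times\PP^2(\RR)$. A form is \textit{singular} at a point if it vanishes there together with its six partial derivatives. If $0\le G\le F$, then both forms are singular at every zero of $F$. Throughout we write
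$$w_i=x_iy_i,\qquad i=0,1,2.$$

\noindent
\textbf{Background}\hspace{3mm}
Choi~\cite{C} showed that a nonnegative biquadratic form need not be SOS, and Choi and Lam~\cite{CL} gave an extremal example, which has 7 zeros. Quarez~\cite{Q} studied the possible numbers of zeros and bounded them by 10 when they are finite. Buckley and \v Sivic~\cite{BS} then constructed families with 10, 9 and 8 zeros.

The proofs in~\cite{BS} pass through the sextic $\det\Phi(xx^T)$. Its nonnegativity is quoted from~\cite{R} for the first family and is obtained by an analysis of discriminants for the other two. Complete positivity is excluded by theorems on real zeros from~\cite{CLR,Q}, whose hypotheses are checked by computer for the first two families and by a study of factorizations for the third. Extremality rests on solving large linear systems with parameters. Later work on extremal biquadratic forms~\cite{BRSS,HH} also uses the sextic.

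The first family has an older history. Up to a scalar it is the restriction to $\Sym_3$ of a family of generalized Choi maps on $M_3(\mathbb C)$, whose positivity is due to Cho, Kye and Lee~\cite{CKL}. Ha and Kye~\cite{HK} listed the complex zeros of these maps and proved that they span exposed rays, apart from the degenerate parameters. Extremality on $M_3(\mathbb C)$ and on $\Sym_3$ are different questions, see~\cite{H}.\\

\noindent
\textbf{Contributions}\hspace{3mm}
We prove the main result of~\cite{BS}, which consists of Theorems~\ref{thm10}, \ref{thm9} and~\ref{thm8} below. The maps, their parameter regions and the prescribed zeros are due to Buckley and \v Sivic; the proofs are what we add. In the third family we also obtain that there are exactly 8 zeros, where the argument of~\cite{BS} gives finitely many. The supplementary results of~\cite{BS}, on general forms with 7 zeros and on extensions to $M_3(\mathbb C)$, are not treated here.

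There are two simplifications. First, we estimate $F$ itself. A triangle inequality in the plane handles the first two families together (Proposition~\ref{propTriangle}), and a Cauchy--Schwarz inequality handles the third. Second, Proposition~\ref{propCan} replaces the linear systems for biquadratic forms by the question of which \emph{bilinear} forms vanish at the zeros. This is answered by inspection.

Some ingredients have precedents. Comparing the forms singular at given points with the products of forms vanishing there is Hilbert's method; see~\cite{R}, and~\cite{BSV,KMSZ} for versions that cover biquadratic forms. The number $16=36-20$ in Section~\ref{secCan} appears in~\cite[Section~2]{BS}, and we reprove it. Positivity is also reduced to an inequality between square roots, for a different class of maps, by Marciniak and Rutkowski~\cite{MR}.

\section{Two canonical forms}\label{secCan}

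All three families vanish on the set $\cB$ of the four points $(\varepsilon;\varepsilon)$ with $\varepsilon=(1,\pm1,\pm1)$. A ternary quadratic form vanishes at all four $\varepsilon$ exactly when it is diagonal with trace zero. So the bilinear forms vanishing on $\cB$ make up the 5-dimensional space $L$ of forms
\begin{equation}\label{eq:L}
\sum_{i=0}^2\gamma_iw_i+\sum_{i=0}^2\alpha_i(x_{i+1}y_i-x_iy_{i+1}),\qquad \gamma_0+\gamma_1+\gamma_2=0,
\end{equation}
with indices modulo 3. For a set of points $\cE$, let $L_\cE$ be the subspace of $L$ vanishing on $\cE$. We write $L^2$ and $L_\cE^2$ for the spans of products of two elements of these spaces.

We call $(x;y)$ an \textit{edge point} if $x_i=y_i=0$ and $x_jy_k\ne\pm x_ky_j$ for some ordering $i,j,k$ of the indices.

\begin{prop}\label{propCan}
Let $\cE$ be a set of edge points and let $F$ be a nonnegative biquadratic form vanishing on $\cB\cup\cE$. Suppose that $x_2^2y_1^2$ and $x_1^2y_2^2$ have different coefficients in $F$. Then $F$ is not SOS, and every biquadratic form $G$ singular on $\cB\cup\cE$ lies in $\RR F+L_\cE^2$. In particular, $F$ is extremal if $L_\cE=0$.
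\end{prop}

\begin{proof}
By~\eqref{eq:L} the two coefficients agree for every element of $L^2$, so $F\notin L^2$. If $F$ were a sum of squares of bilinear forms, these would lie in $L$. Hence $F$ is not SOS.

\emph{No nonzero element of $L$ is singular at an edge point.} By symmetry let $x_2=y_2=0$, and suppose that~\eqref{eq:L} is singular there. Applying $\partial_{x_2}$, $\partial_{y_2}$ and $x_0\partial_{x_0}-y_0\partial_{y_0}$ gives
$$\alpha_1y_1=\alpha_2y_0,\qquad\alpha_1x_1=\alpha_2x_0,\qquad\alpha_0(x_0y_1+x_1y_0)=0.$$
Thus all $\alpha_i$ vanish. Since $(x_0,y_0)$ and $(x_1,y_1)$ are nonzero, we then get $\gamma_0=\gamma_1=0$, and so $\gamma_2=0$.

Consequently the map $\pi\colon\RR^6\to\RR^5$ given by a basis of $L$ has surjective differential at every edge point. Its image has interior points, so $q\mapsto q\circ\pi$ is injective on quadratic forms, and $\dim L^2=15$.

\emph{The biquadratic forms singular on $\cB$ make up $\RR F+L^2$.} Fix $T\in\cB$. For this paragraph only, choose coordinates in which $T=(1,1,1;1,1,1)$ and the other three points are $(e_i;e_i)$, where $e_0,e_1,e_2$ is the standard basis. The forms $x_0y_1\sum_{i\ne j}C_{ij}x_iy_j$ are singular at those three points. Such a form is singular at $T$ only if all row and column sums of $C$ vanish, and then $C_{01}$ determines all six entries. So their gradients at $T$ fill a 5-dimensional space. As $T$ was arbitrary, singularity on $\cB$ imposes at least 20 independent conditions on the 36 coefficients of a biquadratic form. The 16-dimensional space $\RR F+L^2$ is therefore the whole solution space.

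Now write $G-\lambda F=q\circ\pi$. This form is singular on $\cE$, where $d\pi$ is surjective, so $\pi(\cE)$ lies in the kernel of the matrix of $q$. Hence $q$ is a combination of products of linear forms vanishing on $\pi(\cE)$, that is, $q\circ\pi\in L_\cE^2$.
\end{proof}

The first two families also have a common shape. Put
$$X=x_2y_0,\qquad Y=x_0y_2,\qquad\mbox{so that}\quad XY=w_0w_2.$$
Given $a,c,d,s\ge0$ and a binary quadratic form $R=R(X,Y)$, let $\beta=ac+ds$ and
\begin{equation}\label{eq:F}
F=(aw_0-cw_1+aw_2)^2+d(x_1y_0-sx_0y_1)^2+d(x_2y_1-sx_1y_2)^2+(R-4a^2XY).
\end{equation}
In the lists of points below, the two signs within one point are equal.

\begin{prop}\label{propTriangle}
The form~\eqref{eq:F} is nonnegative provided that
\begin{enumerate}
\item[\rm(i)] $R\ge4a^2XY$ whenever $XY\le0$;
\item[\rm(ii)] $R\ge0$ and $d(X+s^2Y)+c\sqrt R\ge2\beta\sqrt{XY}$ whenever $X,Y>0$.
\end{enumerate}
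Suppose in addition that $a,c,d,s>0$, $s\ne1$ and $R(1,1)=c^2$, that {\rm(i)} is strict for $Y\ne0$, and that the second inequality in {\rm(ii)} is an equality exactly for $X=Y$. Then the zeros of $F$ are the points of $\cB$, the four points
\begin{equation}\label{eq:four}
(\pm\rho,1,0;\pm s\rho,1,0),\quad(0,1,\pm s\rho;0,1,\pm\rho),\qquad\rho=\sqrt{c/(as)},
\end{equation}
and the solutions of
\begin{equation}\label{eq:rest}
x_1=y_1=0,\qquad w_0=w_2,\qquad R=0.
\end{equation}
\end{prop}

\begin{proof}
If $XY\le0$, all four summands in~\eqref{eq:F} are nonnegative. Otherwise we may assume $X,Y>0$, replacing $x$ by $-x$ if necessary. Expanding~\eqref{eq:F} gives the identity
\begin{equation}\label{eq:split}
F=d(x_1^2Q+y_1^2P)+(c^2w_1^2+A)-2\beta w_1(w_0+w_2),
\end{equation}
where
$$P=s^2x_0^2+x_2^2,\qquad Q=y_0^2+s^2y_2^2,\qquad A=a^2D^2+R,\qquad D=w_0-w_2.$$
The plane vectors $u=(sD,\,X+s^2Y)$ and $v=(aD,\sqrt R)$ satisfy $|u|^2=PQ$ and $|v|^2=A$. The arithmetic--geometric mean inequality, the triangle inequality and (ii) give, in this order,
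\begin{align*}
d(x_1^2Q+y_1^2P)+(c^2w_1^2+A)&\ge2|w_1|\,(d|u|+c|v|)\ge2|w_1|\,|du+cv|\\
&\ge2\beta|w_1|\sqrt{D^2+4XY}=2\beta|w_1|\,|w_0+w_2|.
\end{align*}
Hence $F\ge0$. Under the additional assumptions we find the zeros in three cases.

\emph{Let $w_1\ne0$ and $XY>0$.} At a zero the chain above consists of equalities. So $X=Y$, and $u=(sD,(1+s^2)X)$ is parallel to $du+cv=\beta(D,2X)$. As $s\ne1$, this forces $D=0$. After scaling, $x_0=y_0=1$ and $x_2=y_2=\pm1$. Equality in (ii) at $X=Y$ says that $2\beta=d(1+s^2)+c^2$, so~\eqref{eq:split} becomes
$$F=d(1+s^2)(x_1-y_1)^2+c^2(w_1-1)^2.$$
This gives exactly $\cB$.

\emph{Let $w_1\ne0$ and $XY\le0$.} Scale so that $x_1=y_1=1$. The summands of~\eqref{eq:F} all vanish exactly when $y_0=sx_0$, $x_2=sy_2$, $x_0y_2=0$ and $as(x_0^2+y_2^2)=c$. This gives~\eqref{eq:four}.

\emph{Let $w_1=0$.} We have $A\ge0$, since $A$ is the value of $F$ at $x_1=y_1=0$. If exactly one of $x_1,y_1$ is nonzero, the first term of~\eqref{eq:split} is positive. So the zeros are given by $x_1=y_1=A=0$. For $XY>0$ this means $D=R=0$. For $XY\le0$ the summands of~\eqref{eq:F} give $Y=0$ and $w_0+w_2=0$, so $w_0=w_2=0$, and again $D=R=0$. This gives~\eqref{eq:rest}.
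\end{proof}

\section{Biquadratic forms with 10 zeros}

For $t\ne\pm1$ consider the edge points
$$\cE=\{(1,\pm t,0;\pm t,1,0),\ (0,1,\pm t;0,\pm t,1),\ (\pm t,0,1;1,0,\pm t)\}.$$
The values of~\eqref{eq:L} on $\cE$ are $\pm t(\gamma_i+\gamma_{i+1})+(t^2-1)\alpha_i$. Hence $L_\cE=0$ for $t\ne0$. For $t=0$ the space $L_\cE$ is spanned by $w_0-w_2$ and $w_1-w_2$.

\begin{thm}\label{thm10}
Let $t\in\RR$, $s=t^2$ and $\beta=1-s+s^2$. The map
$$Z\mapsto\begin{bmatrix}
(1-s)^2z_{00}+z_{11}+s^2z_{22}&-\beta z_{01}&-\beta z_{02}\\
&s^2z_{00}+(1-s)^2z_{11}+z_{22}&-\beta z_{12}\\
&&z_{00}+s^2z_{11}+(1-s)^2z_{22}
\end{bmatrix}$$
is positive. For $t\ne\pm1$ it is extremal and not completely positive. For $t\ne0,\pm1$ its form has exactly the 10 zeros $\cB\cup\cE$.
\end{thm}

\begin{proof}
The form $F$ of this map is~\eqref{eq:F} with $a=c=|1-s|$, $d=1$ and $R=(Y-sX)^2$. Condition (i) is clear, and (ii) follows from
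$$X+s^2Y+c\sqrt R\ \ge\ X+s^2Y+(1-s)(Y-sX)=\beta(X+Y)\ \ge\ 2\beta\sqrt{XY},$$
with equality throughout exactly for $X=Y$. So $F\ge0$.

For $t\ne0,\pm1$ the additional assumptions of Proposition~\ref{propTriangle} hold. The points~\eqref{eq:four}, with $\rho=1/|t|$, are the first four points of $\cE$. The equations $x_0y_0=x_2y_2$ and $x_0y_2=t^2x_2y_0$ of~\eqref{eq:rest} give the last two. The coefficients of $x_2^2y_1^2$ and $x_1^2y_2^2$ are $1$ and $t^4$, so $F$ is extremal and not SOS by Proposition~\ref{propCan}.

For $t=0$ we have the form of Choi and Lam,
$$F=\sum_i\left(x_{i+1}^2y_i^2+w_i^2-2w_iw_{i+1}\right),$$
which still vanishes on $\cB\cup\cE$. By Proposition~\ref{propCan} it is not SOS, and $0\le G\le F$ implies $G-\lambda F=q(w_0-w_2,w_1-w_2)$ for a binary quadratic form $q$. At $(1,\eta,0;\eta,1,0)$ we have $F=\eta^4$, so $\eta^2|q(1,1)|\le(1+|\lambda|)\eta^4$. Letting $\eta\to0$ gives $q(1,1)=0$. Cyclic shifts of the indices give $q(1,0)=q(0,1)=0$. Hence $q=0$ and $F$ is extremal.
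\end{proof}

\section{Biquadratic forms with 9 zeros}

For $p,q>0$ with $pq<1$ and $q\ne2p$ consider the edge points
$$\cE=\{(1,\pm p,0;\pm q,1,0),\ (0,1,\pm q;0,\pm p,1),\ (0,0,1;1,0,0)\}.$$
The values of~\eqref{eq:L} on $\cE$ are
$$\pm(q\gamma_0+p\gamma_1)+(pq-1)\alpha_0,\qquad\pm(p\gamma_1+q\gamma_2)+(pq-1)\alpha_1,\qquad-\alpha_2.$$
If they vanish, then all $\alpha_i=0$ and $(\gamma_0,\gamma_1,\gamma_2)$ is a multiple of $(p,-q,p)$. Since $\sum\gamma_i=0$ and $q\ne2p$, we get $L_\cE=0$.

\begin{thm}\label{thm9}
Let $(p,q)\in[0,1/\sqrt2]\times[0,\sqrt2]$ satisfy $q\le2p$ and $(1-p^2)^2q^2\ge p^2$. Put $s=pq$, $r=1-pq$ and $d=q(2p-q)$. The map
$$Z\mapsto\begin{bmatrix}
p^2r^2z_{00}+dz_{11}&-s(r^2+d)z_{01}&-r(p^2r-sr+d)z_{02}\\
&ds^2z_{00}+q^2r^2z_{11}+dz_{22}&-s(r^2+d)z_{12}\\
&&d(1-s^2)z_{00}+ds^2z_{11}+p^2r^2z_{22}
\end{bmatrix}$$
is positive. For $q\ne2p$ it is extremal and not completely positive, and its form has exactly the 9 zeros $\cB\cup\cE$.
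\end{thm}

This is the matrix of~\cite{BS}, because
$$r^2+d=1-q^2+p^2q^2,\qquad p^2r-sr+d=p^2+pq-p^3q-q^2+p^2q^2.$$

\begin{proof}
The hypotheses give $d\ge0$, $0\le s\le1$ and
$$\delta:=r(sr-d)=rq\big((1-p^2)q-p\big)\ge0.$$
The form $F$ of the map is~\eqref{eq:F} with
$$a=pr,\qquad c=qr,\qquad R=2\delta XY+d(1-s^2)Y^2.$$
Here $\beta=s(r^2+d)=d+\delta$ and $R(1,1)=r^2(2s-d)=c^2$.

Since $q\le2p$, we have $\delta\le sr^2\le2a^2$. So $R-4a^2XY\ge d(1-s^2)Y^2$ for $XY\le0$, which gives (i). For $X,Y>0$ the Cauchy--Schwarz inequality yields
$$c\sqrt R=\sqrt{R(1,1)\,R(X,Y)}\ge2\delta\sqrt{XY}+d(1-s^2)Y.$$
Therefore
$$d(X+s^2Y)+c\sqrt R\ \ge\ d(X+Y)+2\delta\sqrt{XY}\ \ge\ 2\beta\sqrt{XY}.$$
This is (ii), so $F\ge0$. If $d>0$, equality holds throughout exactly for $X=Y$.

Now let $q<2p$. Then $p>0$, hence $q>0$, $d>0$ and $0<s<2p^2\le1$. Thus the additional assumptions of Proposition~\ref{propTriangle} hold. The points~\eqref{eq:four}, with $\rho=1/p$, are the first four points of $\cE$. In~\eqref{eq:rest} we have $XY=w_0^2\ge0$, so $R=0$ forces $Y=w_0=w_2=0$. This leaves the single point $(0,0,1;1,0,0)$. The coefficients of $x_2^2y_1^2$ and $x_1^2y_2^2$ are $d$ and $ds^2$, so $F$ is extremal and not SOS by Proposition~\ref{propCan}.
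\end{proof}

\section{Biquadratic forms with 8 zeros}

For $mn\ne0$ consider the edge points
$$\cE=\{(1,0,0;m,1,0),\ (1,n,0;0,1,0),\ (0,1,0;0,0,1),\ (0,0,1;1,0,0)\}.$$
The values of~\eqref{eq:L} on $\cE$ are $m\gamma_0-\alpha_0$, $n\gamma_1-\alpha_0$, $-\alpha_1$ and $-\alpha_2$. Hence $L_\cE$ is spanned by
$$\ell=-n(x_0+mx_1)y_0+m(nx_0-x_1)y_1+(m+n)w_2.$$

\begin{thm}\label{thm8}
Let $m,n\in[-1,1]$ and $0\le b\le b_*$, where $b_*=-2mn-m^2n^2-\max\{m^2,n^2\}$. The map
$$Z\mapsto b\begin{bmatrix}z_{11}&0&-z_{02}\\&z_{22}&-z_{12}\\&&z_{00}+z_{22}\end{bmatrix}+KZK^T,\qquad
K=\begin{bmatrix}-n&-mn&0\\mn&-m&0\\0&0&m+n\end{bmatrix},$$
is positive. It is completely positive if and only if $b=0$, and it is extremal for $b=b_*$. For $b>0$ its form has exactly the 8 zeros $\cB\cup\cE$.
\end{thm}

\begin{proof}
The form of the map is $F_b=bM+\ell^2$, where
$$M=x_1^2y_0^2+x_2^2y_1^2+x_0^2y_2^2+w_2^2-2w_2(w_0+w_1).$$
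The form $F_0=\ell^2$ is SOS. It is also extremal. Indeed, let $0\le G\le\ell^2$ with $\ell\ne0$. For each $x$ the quadratic form $G(x,\cdot)$ is a multiple of $\ell(x,\cdot)^2$. So the rational function $G/\ell^2$ does not depend on $y$, and by symmetry it does not depend on $x$.

Now let $b_*>0$ and $F=F_{b_*}$. Both $M$ and $\ell$ vanish on $\cB\cup\cE$, and
$$F_b=(b/b_*)F+(1-b/b_*)\ell^2.$$
So it suffices to show that $F$ is nonnegative, has no other zeros, and is extremal. Proposition~\ref{propCan} then also shows that $F_b$ is not SOS for $b>0$, since the two relevant coefficients are $b$ and $0$.

Exchanging $m\leftrightarrow n$ and $(x_0,x_1,x_2)\leftrightarrow(y_1,y_0,y_2)$ preserves $M$, $\ell$ and $\cB\cup\cE$, so we may assume $|m|\le|n|$. As $b_*>0$, we have $mn<0$. Put
$$k=-m/n\in(0,1],\qquad e=b_*/n^2=2k-1-m^2>0.$$
Then $m^2<2k-1\le k^2$, so $0<|m|<k\le1$. Define
$$g=x_0+mx_1,\quad h=mx_0+kx_1,\quad U=x_1y_0+mw_2,\quad V=gy_0-hy_1-(k-m^2)w_2.$$
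We have $\ell=-n(V+ew_2)$, hence $F/b_*=V^2/e+(M+2Vw_2+ew_2^2)$. Collecting terms in the bracket gives
\begin{equation}\label{eq:UV}
F/b_*=U^2+V^2/e+N,\qquad N=x_2^2y_1^2+x_0^2y_2^2-2(x_1+h)y_1w_2.
\end{equation}
Moreover $gU-x_1V=h(w_1+w_2)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
H\,(U^2+V^2/e)\ge h^2(w_1+w_2)^2\ge4h^2w_1w_2,\qquad H:=g^2+ex_1^2=x_0^2-x_1^2+2x_1h.
\end{equation}

\emph{Positivity.} We may assume $x_1\ge0$. Write $\xi=|x_0|$ and $\tau=y_1w_2$. Then $|h|\le\xi+x_1$, strictly if $x_0\ne0$, and
\begin{equation}\label{eq:N}
N\ge2\xi|\tau|-2(x_1+h)\tau,\qquad\mbox{with equality only if }|x_2y_1|=|x_0y_2|.
\end{equation}
If $\tau\le0$ or $x_0=x_1=0$, this lower bound is nonnegative, so $F\ge0$. Otherwise $\tau>0$ and $H>0$. Since $w_1w_2=x_1\tau$, formulas~\eqref{eq:UV}--\eqref{eq:N} give
\begin{equation}\label{eq:final}
HF/b_*\ \ge\ 2\tau\big(2x_1h^2+H(\xi-x_1-h)\big)=2\tau\,(\xi-x_1)^2(\xi+x_1-h)\ \ge\ 0.
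\end{equation}

\emph{Zeros.} A zero with $w_2=0$ satisfies $x_1y_0=x_2y_1=x_0y_2=\ell=0$. If $y_2\ne0$, it is the third point of $\cE$, and if $x_2\ne0$, it is the fourth. If $x_2=y_2=0$, it is the first or the second, according as $x_1=0$ or $y_0=0$.

Consider a zero with $w_2\ne0$. Equality must hold in~\eqref{eq:N}, so $|x_2y_1|=|x_0y_2|$. If $x_0=0$, then $y_1=0$ and $N=U=V=0$. Then~\eqref{eq:CS} gives $h=0$, so $x_1=0$ and $U=mw_2\ne0$, a contradiction. Hence $x_0\ne0$, $\tau\ne0$ and $|h|<\xi+x_1$. Now~\eqref{eq:N} excludes $\tau<0$, and~\eqref{eq:final} forces $x_1=\xi$. As $|m|<k$, we get $h\ne0$, so equality in~\eqref{eq:CS} gives $w_1=w_2$. Together with $|x_2y_1|=|x_1y_2|$ this yields $|x_0|=|x_1|=|x_2|$, and we can scale $y$ so that $(y_1,y_2)=(x_1,x_2)$. As a polynomial in $y_0$, the form $F$ is a nonnegative quadratic with leading coefficient $n^2H>0$. It vanishes at $y_0=x_0$, hence nowhere else. So the zero lies in $\cB$.

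\emph{Extremality.} Let $0\le G\le F$. By Proposition~\ref{propCan} we have $G=\lambda F+\mu\ell^2$, so $|\mu|\ell^2\le(1+|\lambda|)F$. At the point $(1,n,\theta;k\theta,0,1)$ we have $U=V=0$ and $N=1$, hence
\begin{equation}\label{eq:curve}
F=b_*,\qquad\ell=-ne\theta.
\end{equation}
Letting $\theta\to\infty$ gives $\mu=0$.
\end{proof}

\begin{rmk}{\rm
The same curve explains the bound on $b$. If $b>b_*>0$, then~\eqref{eq:curve} gives $F_b=b-(b-b_*)e\theta^2$, which is negative for large $\theta$.
}\end{rmk}

\end{document}
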